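\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title[Bridge number and meridional rank of twist-spun knots]
{Bridge number and meridional rank of twist-spun knots: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\textbf{Abstract:}
Joseph and Pongtanapaisan showed that for every $m\neq\pm1$ and $n\geq2$, infinitely many knots have an $m$-twist spin whose meridional rank and bridge number are both $n$. We prove this by labelling twist knots with the maps $v\mapsto 2v-a$ of a finite cyclic group. The lower bound then takes one commutator calculation and a count. By a separate argument we show that the conclusion holds for every connected sum of $n-1$ two-bridge knots. We also recover the non-additivity of meridional rank for knotted spheres and give an application to bridge trisections.

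\section{Introduction}

The \textbf{bridge number} $\beta$ of a knotted circle in $S^3$, or of a knotted sphere in $S^4$, is the least number of local minima in a Morse position. Its \textbf{meridional rank} $\mu$ is the least number of meridians that generate its group. One always has $\mu\leq\beta$, and Cappell and Shaneson asked whether equality holds for classical knots. Joseph and Pongtanapaisan took up the question for knotted spheres. Their main theorem concerns Zeeman's $m$-twist spin $\tau^mK$ of a classical knot $K$, which is unknotted when $m=\pm1$ \cite{zeeman}.

\begin{thm}[{\cite[Theorem 1.2]{JP}}]\label{thm:main}
For all integers $m\neq\pm1$ and $n\geq2$, infinitely many knots $K\subseteq S^3$ satisfy $\mu(\tau^mK)=\beta(\tau^mK)=n$.
\end{thm}

The difficulty is to bound $\mu$ from below using homomorphisms that kill the $m$th power of a meridian. In \cite{JP}, meridians are sent to $m$-cycles. That proof uses an oriented version of Brunner's construction of links from planar graphs \cite{brunner}, results of Annin and Maglione on generating symmetric and alternating groups \cite{AM}, and the Wirtinger number \cite{BKVV}.

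The proof given here needs none of these. Meridians are sent to the maps $v\mapsto2v-a$ of $\Z/N$, where $2^m\equiv1\pmod N$. Any two such maps satisfy the relation of the $k$th twist knot as soon as $k\equiv-2\pmod N$. A sum of $n-1$ of these knots therefore has $N^n$ labellings, which is too many for its twist spin to have fewer than $n$ generating meridians.

Affine labellings are classical \cite{fox}. They record part of the Alexander module, and have been studied for twist-spun torus knots, for example in \cite{AK}. The closest earlier argument is that of Sato and Tanaka \cite{ST}. They count Fox colorings of sums of $(2,q)$-torus knots to treat even $m$, and they suggest quandle colorings for odd $m$. The Alexander module was also applied to sums of twist spins by Kanenobu \cite{kanenobu}, as discussed in \cite[\S4.3]{JP}. What we add is the choice of the multiplier $2$ and of twist knots, which reduces the theorem, for every $m$, to one linear congruence.

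The remaining results are not needed for Theorem \ref{thm:main}. Question 1.1 of \cite{JP} asks whether twist-spinning with $m\neq\pm1$ can lower $\mu$ or $\beta$. For sums of two-bridge knots it cannot. Throughout, two-bridge knots are understood to be nontrivial.

\begin{thm}\label{thm:all}
If $K$ is a connected sum of $n-1\geq1$ two-bridge knots, then $\mu(\tau^mK)=\beta(\tau^mK)=n$ for every $m\neq\pm1$.
\end{thm}

The case where $n=3$ and $m$ is prime also follows from recent work of Jab\l onowski \cite[Lemma 10.6]{jab}. When the summands have different twist indices the rank can collapse, and our labellings supply the lower bounds in the theorem that describes this.

\begin{thm}[{\cite[Theorem 1.3]{JP}}]\label{thm:nonadd}
If $p_1,\dots,p_r,q$ are positive integers with $\max p_i\leq q\leq1+\sum(p_i-1)$, then there are 2-knots $S_1,\dots,S_r$ with $\mu(S_i)=p_i$ and $\mu(S_1\#\cdots\#S_r)=q$.
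\end{thm}

\subsection*{Organization}
Section \ref{sec:prelims} recalls standard facts, including the upper bound on bridge number. Section \ref{sec:doubling} proves Theorem \ref{thm:main}. Section \ref{sec:sums} proves Theorems \ref{thm:all} and \ref{thm:nonadd}, and Section \ref{sec:trisections} treats bridge trisections.

\section{Preliminaries}\label{sec:prelims}

\subsection{Meridional rank and bridge number}
Knots and 2-knots are smooth and oriented, and $\pi K$ is the fundamental group of the complement of $K$. Since generators may be inverted, we use only positively oriented meridians. These form one conjugacy class. By van Kampen's theorem, the group of a connected sum is obtained by amalgamating the groups of the summands along a meridian.

The minima of a 2-knot $S$ in Morse position give the 1-handles of its exterior \cite[\S6.2]{GS}. Their meridians generate $\pi S$, so
\begin{equation}\label{eq:mubeta}
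\mu(S)\leq\beta(S).
\end{equation}

\subsection{Twist-spun knots}
Let $B^3$ be the unit ball in $\R\times\C$, with coordinates $(h,z)$. Represent $K$ by a properly embedded arc $A\subseteq B^3$ from $(-1,0)$ to $(1,0)$ that follows the axis $z=0$ near its ends. Put $\rho=\sqrt{1-h^2-|z|^2}$. The \textbf{$m$-twist spin} of $K$ is
\[
\tau^mK=\{(h,\ e^{im\theta}z,\ \rho e^{i\theta}) : (h,z)\in A,\ \theta\in\R\}\subseteq S^4\subseteq\R\times\C\times\C .
\]
Its group is obtained from $\pi K$ by making the $m$th power of a meridian central, and the quotient map takes meridians to meridians \cite{zeeman,litherland}. In particular, \emph{a homomorphism on $\pi K$ that kills the $m$th power of a meridian descends to $\pi(\tau^mK)$.}

The next statement is a case of the known inequality $\beta(\tau^mK)\leq\beta(K)$; see \cite[\S5]{MZ} and \cite[\S4.1]{JP}. We include a proof for completeness.

\begin{prop}\label{prop:upper}
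If $K$ is a connected sum of $n-1$ two-bridge knots, then $\beta(\tau^mK)\leq n$.
\end{prop}

\begin{proof}
A two-bridge knot has a 4-plat diagram in which one outer strand has no crossings. Cutting along this strand gives an arc from bottom to top with one interior minimum and one interior maximum. Stacking such arcs, we may assume that $h|_A$ is Morse with $n-1$ interior minima.

The twisting does not change $h$. So the critical set of $h$ on $\tau^mK$ consists of a bottom point, a top point, and a circle for each interior critical point of $h|_A$. Tilt the height function to the linear function $h+\varepsilon\rho\cos\theta$, with $\varepsilon>0$ small. Each circle is replaced by two nondegenerate critical points, at $\theta=0$ and $\theta=\pi$. A circle of minima gives a saddle and a minimum, and a circle of maxima gives a maximum and a saddle. Counting the bottom point, there are $n$ minima. A small push off the poles of $S^4$ does not change this number.
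\end{proof}

\subsection{Twist knots}
For $k\geq1$, let $J_k$ be the twist knot $J(2,2k)$, so that $J_1,J_2,J_3,\dots$ are the two-bridge knots $3_1,5_2,7_2,\dots$. The determinant of $J_k$ is $4k-1$. Its group has the standard presentation \cite[Proposition 1]{HS}
\begin{equation}\label{eq:twist}
\pi J_k=\langle x,y\mid w^kxw^{-k}=y\rangle,\qquad w=yx^{-1}y^{-1}x,
\end{equation}
in which $x$ and $y$ are meridians.

\section{Labelling Knots with Doubling Maps}\label{sec:doubling}

Fix $m\neq\pm1$. Put $N=2^{|m|}-1$, or $N=3$ if $m=0$. Then $N\geq3$ is odd, and $2^m=1$ in $\Z/N$. For $a\in\Z/N$, the \textbf{doubling map} centered at $a$ is the permutation
\[
d_a(v)=a+2(v-a)=2v-a
\]
of $\Z/N$. There are $N$ doubling maps. They satisfy $d_a^{\,m}=1$, and $gd_ag^{-1}=d_{g(a)}$ for every $g$ in the group $\mathrm{Aff}(\Z/N)$ of invertible affine maps.

\begin{lem}\label{lem:doubling}
If $k\equiv-2\pmod N$, then any two doubling maps $x=d_a$ and $y=d_b$ satisfy the relation in \eqref{eq:twist}.
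\end{lem}

\begin{proof}
The map $yx^{-1}$ is translation by $a-b$, and $y^{-1}x$ is translation by $(b-a)/2$. Thus $w$ is translation by $(a-b)/2$. Then $w^k$ is translation by $b-a$, which conjugates $d_a$ to $d_b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take any positive $k\equiv-2\pmod N$, and let $K$ be the connected sum of $n-1$ copies of $J_k$. This gives infinitely many knots, since $K$ has determinant $(4k-1)^{n-1}$.

The group $\pi K$ is presented by $n$ meridians $x,y_1,\dots,y_{n-1}$, with the relation of \eqref{eq:twist} imposed on each pair $(x,y_i)$. By Lemma \ref{lem:doubling}, each of the $N^n$ ways of labelling these generators by doubling maps defines a homomorphism $\pi K\to\mathrm{Aff}(\Z/N)$. Since $d_a^{\,m}=1$, they descend to $N^n$ distinct homomorphisms on $\pi(\tau^mK)$.

Every meridian is conjugate to $x$, so these homomorphisms send every meridian to one of the $N$ doubling maps. A homomorphism is determined by its values on $\mu(\tau^mK)$ generating meridians. Hence $N^n\leq N^{\mu(\tau^mK)}$. Together with \eqref{eq:mubeta} and Proposition \ref{prop:upper}, this gives
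\[
n\leq\mu(\tau^mK)\leq\beta(\tau^mK)\leq n.\qedhere
\]
\end{proof}

\begin{rem}
The congruence reflects the fact that the Alexander polynomial $k(t-1)^2+t$ of $J_k$ takes the value $k+2$ at $t=2$. For $m=2$ and $k=1$, the labellings are the tricolorings of a sum of trefoils. For $m=3$ one works modulo $7$, with $k=5,12,19,\dots$.
\end{rem}

\section{Meridional Rank of Connected Sums}\label{sec:sums}

\subsection{Sums of arbitrary two-bridge knots}
In Section \ref{sec:doubling} the knot was chosen to fit the labels. Here we choose the labels to fit the knot, using complex reflections. The ingredients are known in the classical setting. The polynomial below is a form of Riley's \cite{riley72,riley84}, and the reflections imitate the geometric representation of a Coxeter group. The dimension bound, and the compatibility of such representations with connected sum, are due to Cornwell \cite[Theorem 1.1]{cornwell1}, \cite[Theorem 1.9]{cornwell2}. To pass to twist spins, we observe that the eigenvalue can be any prescribed root of unity other than $1$. We give the argument in full.

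The group of a two-bridge knot has a presentation on two meridians
\begin{equation}\label{eq:schubert}
\langle x,y\mid w(x,y)\,x=y\,w(x,y)\rangle,\qquad
w(x,y)=x^{\epsilon_1}y^{\epsilon_2}\cdots x^{\epsilon_{2\ell-1}}y^{\epsilon_{2\ell}},
\end{equation}
where $\ell\geq1$ and $\epsilon_j=\epsilon_{2\ell+1-j}=\pm1$ \cite[Proposition 1]{riley72}. Thus $w(x,y)$ read backwards is $w(y,x)$.

\begin{proof}[Proof of Theorem \ref{thm:all}]
Fix a root of unity $\zeta\neq1$ with $\zeta^m=1$. Let $w_i$ be the word in \eqref{eq:schubert} for the $i$th summand, so that
\[
\pi K=\langle x_0,\dots,x_{n-1}\mid w_i(x_0,x_i)\,x_0=x_i\,w_i(x_0,x_i),\ \ 1\leq i<n\rangle.
\]
Consider the matrices
\[
X=\begin{pmatrix}\zeta&u\\0&1\end{pmatrix},\qquad
Y=\begin{pmatrix}1&0\\u&\zeta\end{pmatrix}.
\]
Each of $X^{\pm1}$ is a constant diagonal matrix plus a nonzero multiple of $uE_{12}$, where $E_{12}$ is the matrix unit. The same holds for $Y^{\pm1}$ with $uE_{21}$. Since $(E_{12}E_{21})^\ell=E_{11}$, the upper left entry of $w_i(X,Y)$ is a nonconstant polynomial in $u$. Let $u_i\in\C$ be a root.

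Let $V$ have basis $e_0,\dots,e_{n-1}$ over $\C$. Choose a symmetric bilinear form on $V$, possibly degenerate, with $(e_j,e_j)=\zeta-1$ for all $j$ and $(e_0,e_i)=u_i$ for $i\geq1$. Define
\[
r_jv=v+(e_j,v)e_j .
\]
This map fixes the hyperplane $e_j^\perp$ pointwise and multiplies $e_j$ by $\zeta$, so $r_j^m=1$. It satisfies $(r_jv,v')=(v,r_jv')$, and hence so does its inverse.

Fix $i\geq1$ and put $W=w_i(r_0,r_i)$. On the span of $e_0$ and $e_i$, the maps $r_0$ and $r_i$ act as $X$ and $Y$ with $u=u_i$. So $We_0=ce_i$ for some $c\in\C$. Interchanging the two basis vectors interchanges $X$ and $Y$, so also $w_i(r_i,r_0)e_i=ce_0$. Moving the letters of $W$ across the form reverses their order, and therefore
\[
(e_i,Wv)=(w_i(r_i,r_0)e_i,\,v)=c\,(e_0,v)\qquad\text{for all }v\in V.
\]
It follows that $r_iWv=Wv+c\,(e_0,v)e_i=Wr_0v$. Thus $x_j\mapsto r_j$ defines an action of $\pi K$ on $V$, and it descends to $\pi(\tau^mK)$.

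Suppose that meridians $g_1,\dots,g_s$ generate $\pi(\tau^mK)$. Each acts as a conjugate of $r_0$, so $L=\sum_j(g_j-1)V$ has dimension at most $s$. Every $g_j$ preserves $L$ and acts trivially on $V/L$, so the whole group does. Hence $(\zeta-1)e_j=(r_j-1)e_j\in L$ for $0\leq j<n$, and $s\geq n$. Now apply \eqref{eq:mubeta} and Proposition \ref{prop:upper}.
\end{proof}

\subsection{Sums with coprime twist indices}
Let $m_0,\dots,m_r\geq2$ be pairwise coprime. Put $T_i=\tau^{m_i}J_{k_i}$, where $k_i=2^{m_i}-3$, and write $cT$ for the connected sum of $c$ copies of $T$. The upper bound in the next lemma is the argument of \cite[\S4.3]{JP}, which builds on \cite{kanenobu}.

\begin{lem}\label{lem:max}
If $c_0,\dots,c_r\geq0$ and $S=c_0T_0\#\cdots\#c_rT_r$, then $\mu(S)=1+\max c_i$.
\end{lem}

\begin{proof}
Abelianizing the other summands maps $\pi S$ onto $\pi(c_iT_i)$, taking meridians to meridians. That group has the same presentation on meridians as $\pi(\tau^{m_i}(c_iJ_{k_i}))$. So $\mu(S)\geq1+c_i$ by Section \ref{sec:doubling}.

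Conversely, $S$ is a sum of $\max c_i$ pieces, each of which is a sum of distinct $T_i$. Generating sets of the pieces can be conjugated so that they share a meridian. It therefore suffices to generate the group of each piece by two meridians.

Suppose that a piece has twist indices $l_1,\dots,l_s$, and amalgamate its summands in a chain. Its group is then generated by meridians $z_0,\dots,z_s$, where $z_{j-1}$ and $z_j$ generate the group of the $j$th summand. In that group $z_{j-1}^{l_j}$ and $z_j^{l_j}$ are conjugate and central, hence equal. Consequently
\[
z_j^{\,l_1\cdots l_j}=z_0^{\,l_1\cdots l_j}\qquad\text{and}\qquad
z_j^{\,l_{j+1}\cdots l_s}=z_s^{\,l_{j+1}\cdots l_s}.
\]
The two exponents are coprime, so every $z_j$ lies in $\langle z_0,z_s\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonadd}]
Write $q-1=a_1+\cdots+a_r$ with $0\leq a_i\leq p_i-1$, and set $S_i=a_iT_0\#(p_i-1)T_i$. Lemma \ref{lem:max} gives $\mu(S_i)=p_i$ and $\mu(S_1\#\cdots\#S_r)=\max\{q,p_1,\dots,p_r\}=q$.
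\end{proof}

\section{Applications to Bridge Trisections}\label{sec:trisections}

Let $b(S)$ be the least $b$ such that $S$ has a $(b;c_1,c_2,c_3)$-bridge trisection. Meier and Zupan \cite{MZ} show that such a trisection of a 2-knot satisfies $b=c_1+c_2+c_3-2$ and $c_i\geq\mu(S)$ for each $i$. They also prove that $b(\tau^mK)\leq3\beta(K)-2$, and ask whether equality always holds when $m\neq\pm1$ \cite[Question 5.2]{MZ}. Partial answers appear in \cite{ST} and \cite{JP}.

\begin{cor}
If $K$ is a connected sum of two-bridge knots and $m\neq\pm1$, then $b(\tau^mK)=3\beta(K)-2$.
\end{cor}

\begin{proof}
If there are $n-1$ summands, then $\beta(K)\leq n$, and $\mu(\tau^mK)=n$ by Theorem \ref{thm:all}. Hence $3n-2\leq b(\tau^mK)\leq3\beta(K)-2\leq3n-2$.
\end{proof}

\end{document}
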